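\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Fill}{Fill}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Cutting fillings in Bestvina-Brady groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in a fixed dimension, the higher Dehn functions of Bestvina-Brady groups can have a dense set of exponents. For every rational $\alpha$ between $1+42/k$ and $2-42/k$, there is a Bestvina-Brady group whose $k$-th order Dehn function is $V^\alpha$. Nontrivial exponents always lie between $1+1/k$ and $2+2/k$, so this fills the whole possible range apart from margins of order $1/k$. Infinitely many exponents occur as soon as $k\ge 4$, although only four occur for $k=1$. The proof {\em cuts} fillings along random hyperplanes. This moves the filling problem to the extension complex, where we turn it into a Sobolev-type inequality on a product of trees.
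\end{abstract}

\maketitle

\section{Introduction}

A finite flag complex $L$ determines a right-angled Artin group $A_L$, and the {\em Bestvina-Brady group} $H_L$ is the kernel of the map $A_L\to\Z$ taking every generator to $1$. These kernels are a standard testing ground for the geometry of subgroups of nonpositively curved groups. Their finiteness properties are visible in $L$: the group $H_L$ has type $F_{k+1}$ exactly when $L$ is $k$-connected \cite{BB}. In that case $k$-cycles can be filled, and the {\em $k$-th order Dehn function} $\delta^k_H(V)$ records how large the filling of a cycle of volume $V$ may have to be. The basic question is which functions arise.

For $k=1$ the answer is known. Dison proved a quartic upper bound \cite{Dison}, Brady gave quadratic, cubic and quartic examples \cite{BRS}, and Chang, Garc\'ia-Mej\'ia and Migliorini showed that the Dehn function is always one of $V$, $V^2$, $V^3$, $V^4$ \cite{CGM}. In higher dimensions, Abrams, Brady, Dani, Duchin and Young \cite{ABDDY} proved that $\delta^k_H\preceq V^{2+2/k}$, and that their orthoplex groups attain this bound. At the other end, $\delta^k_H\succeq V^{1+1/k}$ unless there are no $k$-cycles to fill. The hard cycles in \cite{ABDDY} are round spheres, of radius $t$ and volume about $t^k$. Together with the case $k=1$, this suggests that the exponents might be the numbers $(k+1+j)/k$ with $0\le j\le k+1$, or at least that they should form a finite list for each $k$.

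In this paper we show that there is no such list. Our main result (Theorem~\ref{thm:main}) is that {\em for every rational number $\alpha$ with
$$1+\frac{42}{k}\le\alpha\le 2-\frac{42}{k},$$
there is a Bestvina-Brady group $H$ of type $F_{k+1}$ with $\delta^k_H(V)\asymp V^\alpha$.} Thus, in a single large dimension, the exponents are dense in nearly all of the range that the general bounds allow. We also treat smaller dimensions. The exponents are dense in an interval for every $k\ge15$, and there are infinitely many of them for every $k\ge4$ (\S\ref{sec:low}). Already for $k=2$, the join of two paths gives the exponent $5/3$ (\S\ref{sec:example}).

Dense sets of exponents are known in other classes of groups. Brady and Bridson found them for $k=1$ \cite{BrBr}, and this was extended to higher dimensions in \cite{BBFS,BF1} and to ordinary Dehn functions of subgroups of CAT(0) groups in \cite{BF2}. Those exponents come from distortion in specially built graphs of groups. Ours come from linear programs, which are encoded in the pattern of commuting generators.

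The method has two parts. The first (\S\ref{sec:cutting}) applies to every Bestvina-Brady group of type $F_{k+1}$. We cut a filling along a sparse random family of hyperplanes, spaced in proportion to the height, and cap off each piece with the generators that label the cuts. A piece of size $t$ becomes a cycle in the {\em extension complex}. The main cost of pushing the piece to the level set is $t^{k+1}$ times the filling volume of that cycle. The second part (\S\ref{sec:trees}) is a family of flag complexes for which this new filling problem amounts to comparing norms of integer-valued functions on a product of trees. In \S\ref{sec:rational} we design such comparisons with prescribed sharp exponents. The hardest cycles are not round: they have diameter at most about $t$ but volume about $t^{k+b}$, and we can vary $b$ through the rationals.

Several ingredients have earlier sources. Our pushing map is a version of the height-pushing map of \cite{ABDDY}, and coloring parts of a filling by commuting generators is an idea of \cite{CGM}. The extension graph is due to Kim and Koberda \cite{KK}. Its flag complex was used by Huang \cite{Huang}, and the homotopy types of such complexes are studied in \cite{AGM}. Averaging over random grids goes back to Federer and Fleming \cite{FF}, and filling a cycle through a sequence of coarser approximations follows Young \cite{YoungHeis}. Weis recently used a different random pushing procedure to get polynomial upper bounds for sublevel sets in cube complexes \cite{Weis}. Subdivisions of $2$-complexes without squares were introduced by Dranishnikov \cite{Dran}.

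We do not give a formula for the Dehn functions of an arbitrary Bestvina-Brady group, and we do not decide whether infinitely many exponents occur for $k=2$ or $3$. The constants $42$ and $15$ have not been optimized.

\section{Dehn functions and extension complexes}

In this section we fix notation, state the theorem that compares the two filling problems, and apply it to a small example.

\subsection{Higher Dehn functions}
All chains are cellular with integer coefficients, and $|c|$ is the sum of the absolute values of the coefficients of $c$. For a $k$-connected complex $Z$, set
$$\delta^k_Z(V)=\sup\big\{\min\{|w|:\partial w=a\}\ :\ a\text{ a $k$-cycle},\ |a|\le V\big\}.$$
We write $f\preceq g$ if $f(V)\le Cg(CV+C)+CV+C$ for some $C$, and $f\asymp g$ if $f\preceq g\preceq f$. If $H$ acts freely and cocompactly on $Z$, then $\delta^k_H=\delta^k_Z$ is well defined up to $\asymp$ \cite{YoungHom}. For $k\ge3$ it agrees with the Dehn function defined by spheres and balls; see \cite[\S2.1]{ABDDY}.

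We write $x\lesssim y$ if $x\le Cy$, with $C$ depending only on $L$, $k$ and other fixed parameters, and $x\approx y$ if $x\lesssim y\lesssim x$. The scale $t$ is always a positive integer.

\subsection{Background on right-angled Artin groups}
The group $A=A_L$ has a generator for each vertex of $L$, and adjacent generators commute. Let $X$ be its standard CAT(0) cube complex, with the $\ell^1$ metric. Let $h:X\to\R$ be the height function and let $Z=h^{-1}(0)$, with cells cut out by the cubes of $X$. The group $H=H_L$ acts freely and cocompactly on $Z$, and $Z$ is $k$-connected if $L$ is \cite{BB}. If $\dim L\le k$, then $\dim Z\le k$, so $Z$ has no nonzero $k$-cycles. Otherwise $H$ retracts onto $\Z^{k+1}$, which gives the lower bound $V^{1+1/k}$.

Edges and hyperplanes of $X$ are labeled by generators. The hyperplanes labeled $v$ are dual to a tree $T_v$, and $X$ embeds isometrically in $\prod_vT_v$. A hyperplane is {\em adjacent} to a convex subcomplex $Y$ if it is dual to an edge with exactly one endpoint in $Y$. We use the following standard facts (see \cite{Sageev}).
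\begin{itemize}
\item Finitely many pairwise intersecting convex subcomplexes have a common vertex (the Helly property).
\item The nearest point projection to $Y$ takes each edge to a vertex or to a parallel edge.
\item Two disjoint convex subcomplexes are separated by each hyperplane crossing a shortest path between them.
\item The hyperplanes that are adjacent to $Y$ and separate a given vertex from $Y$ pairwise cross.
\end{itemize}

\subsection{Extension complexes}
Let $\st(v)$ be the set of vertices equal or adjacent to $v$. For a simplex $\sigma$, let $\st(\sigma)=\bigcap_{v\in\sigma}\st(v)$; for $\sigma=\emptyset$ this is the set of all vertices. We write $A_S$ for the subgroup generated by $S$, and identify its cosets with the convex subcomplexes they span.

The {\em extension complex} $K(X)$ has a vertex $[g,v]$ of {\em type} $v$ for each coset $gA_{\st(v)}$. Its simplices are the sets $[g,\sigma]=\{[g,v]:v\in\sigma\}$. Thus the simplices of type $\sigma$ correspond to the cosets of $A_{\st(\sigma)}$. A hyperplane dual to the edge from $g$ to $gv$ determines the vertex $[g,v]$, and pairwise crossing hyperplanes determine a simplex.

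For a convex subcomplex $Y$, let $K(Y)$ be the union of the simplices $[g,\sigma]$ with $g\in Y$. By the Helly property, $K(Y)$ is a flag complex. Its vertices are the cosets that meet $Y$, and two are adjacent when they intersect and have adjacent types. Nearest point projection induces a simplicial retraction $K(X)\to K(Y)$. If $L$ is $k$-connected, then $K(Y)$ is $k$-acyclic (Lemma~\ref{lem:lift}). We write $\Fill_Y(z)$ for the least norm of a filling of the $k$-cycle $z$ in $K(Y)$.

\begin{theorem}[Comparison]\label{thm:compare}
Let $L$ be $k$-connected, $k\ge1$. Below, $Y$ ranges over convex subcomplexes of diameter at most $t$, and $z$ over $k$-cycles in $K(Y)$.
\begin{enumerate}
\item There is a constant $C$ such that $t^{k+1}\Fill_Y(z)\le C\,\delta^k_Z(Ct^k|z|)$.
\item Let $b,d\ge0$ and $\alpha=\frac{k+1+d}{k+b}>1+\frac1k$. Suppose that
\begin{equation}\label{eq:upper}
\Fill_Y(z)\lesssim t^d\big(|z|/t^b\big)^\kappa
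\end{equation}
for two exponents $\kappa=\kappa_\pm$ with $1\le\kappa_-<\alpha<\kappa_+$. Then $\delta^k_H(V)\preceq V^\alpha$.
\end{enumerate}
In particular, $\delta^k_H(V)\asymp V^\alpha$ if the hypotheses of (2) hold and, for every large $t$, there are $Y$ of diameter $\lesssim t$ and $z$ with $|z|\lesssim t^b$ and $\Fill_Y(z)\gtrsim t^d$.
\end{theorem}

\begin{remark}
Let $\alpha>1+1/k$. By (1), the bound $\delta^k_H\preceq V^\alpha$ implies $\Fill_Y(z)\lesssim t^{k\alpha-k-1}|z|^\alpha$. By (2) with $b=0$, the latter implies $\delta^k_H\preceq V^{\alpha+\epsilon}$ for all $\epsilon>0$. So the extension complex determines the best exponent in the isoperimetric inequality for every such $L$ with $\dim L>k$.
\end{remark}

\subsection{Example: a join of two paths}\label{sec:example}

\begin{proposition}[The exponent $5/3$]
If $L$ is the join of two paths with four vertices each, then $\delta^2_H(V)\asymp V^{5/3}$.
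\end{proposition}

\begin{proof}
Here $Y=Y_1\times Y_2$ and $K(Y)=K(Y_1)*K(Y_2)$. Each $K(Y_i)$ is an acyclic graph, hence a tree, and it has diameter $\lesssim t$. A $2$-cycle $z$ in the join bounds a unique $3$-chain $w$, which is a function on pairs of edges. We have $|z|=|\partial_1w|+|\partial_2w|$, where $\partial_i$ is the boundary in the $i$-th tree.

A $1$-chain $\xi$ in either tree satisfies $|\xi|\lesssim t|\partial\xi|$ and $\max|\xi|\le|\partial\xi|$. The first inequality gives $|w|\lesssim t|z|$. The second gives
$$|w|\le\sum_{e_1,e_2}w(e_1,e_2)^2\le\sum_{e_1,e_2}|\partial w(e_1,\cdot)|\,|\partial w(\cdot,e_2)|\le|z|^2.$$
So \eqref{eq:upper} holds with $(b,d)=(1,2)$ and $\kappa=1,2$.

Now call the vertices of a path $v_1,\dots,v_4$, and let each $Y_i$ be the geodesic spelling $(v_1v_4)^t$. The edges $[g,v_2v_3]$ with $g\in Y_i$ form an embedded path with $2t+1$ edges. If $w$ is the join of these two paths, then $|\partial w|\approx t$ and $|w|\approx t^2$.
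\end{proof}

\section{Cutting and pushing}\label{sec:cutting}

This section proves Theorem~\ref{thm:compare}. Throughout, $L$ is $k$-connected.

\subsection{Tools for chains}

\begin{lemma}[Cones]\label{lem:cone}
Let $o$ be a vertex of a finite convex subcomplex $Y$. There is a chain homotopy $\eta$ from the identity of $C_*(Y)$ to the constant map at $o$ with the following property. For each cube $c$, the chain $\eta(c)$ is a signed sum of cubes, each dual to the hyperplanes of $c$ and to one further hyperplane. These further hyperplanes are distinct, and they separate $c$ from $o$.
\end{lemma}

\begin{proof}
A minimal half-space of $Y$ not containing $o$ lies in the carrier of its hyperplane. So $Y$ collapses across this hyperplane onto a smaller convex subcomplex. Repeat until only $o$ remains, and let $\eta(c)$ be the chain swept out by $c$.
\end{proof}

The next statement is a simple case of homological perturbation.

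\begin{lemma}[Perturbation]\label{lem:perturb}
Let a chain complex with an $\ell^1$ norm be a direct sum of boundedly many groups $C^j$. Suppose that $\partial=\partial'+\partial''$, where $\partial'$ preserves $j$ and $\partial''$ lowers it. Suppose that $\eta$ preserves $j$ and $\partial'\eta+\eta\partial'=1$. If $\eta$ and $\partial''$ have norm $\lesssim1$, then the complex has a contraction of norm $\lesssim1$.
\end{lemma}

\begin{proof}
The map $\theta=\partial''\eta+\eta\partial''$ is nilpotent, and $1+\theta=\partial\eta+\eta\partial$ commutes with $\partial$. Take $\eta(1+\theta)^{-1}$.
\end{proof}

Let $\widetilde C_*(L)$ be the augmented chain complex, with $\emptyset$ in degree $-1$. Let $\DD\subset C_*(X)\otimes\widetilde C_*(L)$ be spanned by the $c\otimes\sigma$ such that all labels of the cube $c$ lie in $\st(\sigma)$. We think of $\sigma$ as {\em coloring} $c$ by directions in which it can be pushed. The cells $c\times\sigma$ with $\sigma\ne\emptyset$ form a complex $\widehat X\subset X\times L$, and $C_*(\widehat X)=\DD/(C_*(X)\otimes\emptyset)$.

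For convex $Y$, let $\DD(Y)$ be the part of $\DD$ with $c\subset Y$. The colors allowed on a vertex form $L$, and those allowed on any other cube form a cone. Filtering by $\dim c$ shows that $\DD(Y)$ has no homology in degrees $\le k$. Since $X$ is contractible, $\widehat X$ is $k$-acyclic.

Let $|\cdot|_t$ be the $\ell^1$ norm on $\DD$ in which $c\otimes\sigma$ has weight $t^{-\dim c}$. Define a chain map $\pi:\DD(Y)\to\widetilde C_*(K(Y))$ by sending $g\otimes\sigma$ to $[g,\sigma]$ for vertices $g$, and all other generators to $0$.

\begin{lemma}[Lifting]\label{lem:lift}
If $Y$ has diameter $\lesssim t$, then $\pi$ has a chain section $\lambda$ with $|\lambda z|_t\lesssim|z|$, and $\ker\pi$ has a contraction of $|\cdot|_t$-norm $\lesssim1$. Hence $K(Y)$ is $k$-acyclic, and every $k$-cycle $\beta\in\DD(Y)$ bounds a chain $\omega\in\DD(Y)$ with
$$|\omega|_t\lesssim|\beta|_t+\Fill_Y(\pi\beta).$$
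\end{lemma}

\begin{proof}
For fixed $\sigma$, the cubes colored by $\sigma$ form the disjoint convex sets $Y\cap gA_{\st(\sigma)}$. Their cone operators increase $|\cdot|$ by a factor $\lesssim t$ and raise dimension by one, so they are bounded for $|\cdot|_t$. Lemma~\ref{lem:perturb}, with $j=\dim\sigma$, gives a bounded contraction $\eta'$ of $\ker\pi$. Let $\lambda_0$ send each simplex to a colored vertex above it, and put $\lambda=\lambda_0-\eta'(\partial\lambda_0-\lambda_0\partial)$. If $\partial w=\pi\beta$, take $\omega=\lambda w+\eta'(\beta-\lambda\pi\beta)$.
\end{proof}

Next we define the {\em pushing map} $\Theta:\widehat X\to Z$. A colored cube $c\times\sigma$ determines a convex subcomplex $c'\times\R^\sigma\supset c$ of $X$, where $c'$ is a face of $c$ carrying the labels not in $\sigma$. For $x\in c$ and a point $s$ of $\sigma$, viewed in barycentric coordinates as a vector in $\R^\sigma$, set $\Theta(x,s)=x-h(x)s$. This is continuous and $H$-equivariant.

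The image of $c\times\sigma$ lies in $Z\cap(c'\times\R^\sigma)$, a subcomplex of dimension $\dim c'+\dim\sigma$. So $\Theta$ is cellular, and $\Theta_*(c\otimes\sigma)=0$ unless $c'=c$. When $c'=c$, the map is injective on the cell away from height $0$. Define the {\em cost} of $c\otimes\sigma$ to be $(1+\max_c|h|)^{\dim\sigma}$, and extend this to an $\ell^1$ norm. Then $|\Theta_*\omega|$ is at most a constant times the cost of $\omega$. If $1+|h|\approx t$ on $Y$, then a $j$-chain $\omega\in\DD(Y)$ has cost $\approx t^j|\omega|_t$.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:compare}(1)]
Translate $Y$ so that $C_0t\le h\le (C_0+2)t$ on $Y$, for a large constant $C_0$. Let $\hat z$ be the image of $\lambda z$ in $C_k(\widehat X)$ and let $a=\Theta_*\hat z$. Then $a$ is a cycle in $Z$ with $|a|\lesssim t^k|z|$. We will build a random map $\nu:Z\to K(Y)$ that takes $a$ to $z$ and shrinks $(k+1)$-chains.

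Choose $r_v\in\{1,\dots,t\}$ independently and uniformly for each generator $v$. Let $Y'$ be the convex subcomplex of points whose image in each $T_v$ lies within $r_v$ of the image of $Y$. Since $C_0$ is large, $Y'$ misses every cube that meets $Z$. Any $j$ given hyperplanes with distinct labels are all adjacent to $Y'$ with probability at most $t^{-j}$.

Fix a total order on the hyperplanes. For a vertex $x$ of $Z$, select the first hyperplane that is adjacent to $Y'$ and separates $x$ from $Y'$. This determines a vertex of $K(X)$, and we let $\nu(x)$ be its projection to $K(Y)$. Consider the hyperplanes selected by the vertices in one cube $c$. All of them separate a single vertex of $c$ from $Y'$, so they pairwise cross. Thus $\nu$ extends simplicially over a triangulation of $Z$ without new vertices.

Moreover, at most one of these selected hyperplanes is not dual to $c$. A $(k+1)$-cell of $Z$ lies in a $(k+2)$-cube, so it has nonzero image only if $k+1$ hyperplanes of that cube are adjacent to $Y'$. Hence the expected value of $|\nu_*w|$ is $\lesssim t^{-(k+1)}|w|$ for every $(k+1)$-chain $w$.

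Now let $c\subset Y$ be colored by $\sigma$, and let $g$ be a vertex of $c$. A hyperplane separating a vertex of $c'\times\R^\sigma$ from $Y'$ separates it from $c$, so it determines a vertex of $[g,\sigma]$. Therefore $\nu\Theta$ maps $c\times\sigma$ into $[g,\sigma]$. The chain maps $\nu_*\Theta_*$ and $\pi$ are both carried by these simplices and agree on vertices. Since each carrier has dimension at most that of its cell, they are equal. So $\nu_*a=z$, and every filling $w$ of $a$ satisfies $\Fill_Y(z)\lesssim t^{-(k+1)}|w|$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:compare}(2)]
The inequality \eqref{eq:upper} holds for all $\kappa$ between $\kappa_-$ and $\kappa_+$, so we may assume $\kappa_->1+1/k$. Let $a$ be a $k$-cycle in $Z$ with $|a|\le V$.

Both $Z$ and $\widehat X$ are $k$-acyclic free $H$-complexes. So in degrees $\le k$ there is an equivariant chain map $\iota:C_*(Z)\to C_*(\widehat X)$, and $\Theta_*\iota$ is equivariantly homotopic to the identity. By cocompactness the homotopy is bounded, and $\hat a=\iota a$ has norm $\lesssim V$ and lies over a fixed slab $|h|\le R$. Regarded in $\DD$, it has boundary $a'\otimes\emptyset$, where $a'$ is a cubical $k$-cycle. We will choose a filling $y$ of $a'$ in $X$. It then suffices to fill the cycle
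$$\beta=\hat a-y\otimes\emptyset$$
in $\DD$ at cost $\lesssim V^\alpha$.

\smallskip\noindent{\em Step 1: Boxes.}
Root each tree $T_v$, and choose independent uniformly random $2$-adic integers $\xi_v$. Let $\HH_i$ consist of the hyperplanes whose depth in their tree $T_v$ is congruent to $\xi_v$ modulo $2^i$. Cutting along $\HH_i$ divides the vertices of $X$ into convex {\em boxes of level $i$}, of diameter $\lesssim2^i$. These partitions are nested, and boxes of level $0$ are vertices.

Let $n_i$ be the norm of the part of $a'$ on cubes with all $k$ hyperplanes in $\HH_i$. Its expected value is $2^{-ik}|a'|$. Choose $i_0$ with $2^{i_0(k+b)}\approx V$, and fix a small $\epsilon>0$. The sum $\sum_in_i2^{ik-\epsilon|i-i_0|}$ has expected value $\lesssim V$, so we can fix the $\xi_v$ such that
\begin{equation}\label{eq:ni}
n_i\lesssim V2^{-ik+\epsilon|i-i_0|}\qquad\text{for all }i.
\end{equation}

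\smallskip\noindent{\em Step 2: A filling in $X$.}
Define a chain map $\Delta$ from the oriented chains of the full simplex on $X^{(0)}$ to $C_*(X)$ as follows. It fixes vertices, and $\Delta[x_0,\dots,x_j]=\eta\Delta\partial[x_0,\dots,x_j]$, where $\eta$ is a cone operator for the convex hull of the $x_l$. We call these chains {\em standard simplices}. By Lemma~\ref{lem:cone} and induction, each set of $j$ hyperplanes is dual to boundedly many cubes of a standard $j$-simplex, counted with multiplicity. Only hyperplanes separating two of the $x_l$ occur.

Say that a standard simplex has {\em scale} $s$ if the $x_l$ are within distance $\lesssim s$ of each other. Let $t=2^i\lesssim s$. In each $T_v$, the hyperplanes that occur lie on boundedly many paths of length $\lesssim s$. So $\lesssim s/t$ of them belong to $\HH_i$. For a given box of level $i$, $\lesssim t$ of them cross the box and $\lesssim1$ are adjacent to it. In particular, for a standard $(k+1)$-simplex,
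\begin{equation}\label{eq:count}
\#\{\text{cubes with at least $r$ hyperplanes in }\HH_i\}\lesssim s^{k+1}t^{-r}.
\end{equation}

Triangulate each cube along its ascending edge paths. This turns $a'$ into a simplicial cycle $a_0$. We have $\Delta a_0=a'$, since a top-dimensional chain in a cube is determined by its boundary. Let $a_j$ be the image of $a_0$ under a map that sends each box of level $j$ to one of its vertices. A simplex survives only if all hyperplanes of its cube lie in $\HH_j$, so $|a_j|\lesssim n_j$, and $a_j=0$ for large $j$.

The cycle $a_{j+1}$ is the image of $a_j$, so the usual prisms fill $a_j-a_{j+1}$. Applying $\Delta$, we get a filling $y=\sum_jy_j$ of $a'$. Here $y_j$ is a sum of $\lesssim n_j$ standard simplices of scale $2^j$, on which $|h|\lesssim2^j$.

\smallskip\noindent{\em Step 3: Cutting.}
Call a box of level $i\ge1$ {\em high} if $|h|>R+2^i$ on it. The {\em Whitney boxes} are the maximal high boxes, together with the vertices lying in no high box. They partition $X^{(0)}$, and $1+|h|\approx2^i$ on a Whitney box of level $i$.

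For a box $B$, define $\chi_B:\DD\to\DD(B)$ as follows. If $c$ misses $B$, then $\chi_B(c\otimes\sigma)=0$. Otherwise write $c=c_B\times I_1\times\dots\times I_r$, where $c_B=c\cap B$ and the edges $I_l$ are oriented towards $B$. If $v_l$ is the label of $I_l$, set
$$\chi_B(c\otimes\sigma)=c_B\otimes[v_1,\dots,v_r,\sigma],$$
which is zero if a vertex is repeated. Each $I_l$ has exactly one endpoint in $B$, so the Leibniz rule shows that $\chi_B$ is a chain map. Let $\chi=\sum\chi_B$, summed over the Whitney boxes.

Let $\tau(c)$ be the set of labels of those edges of $c$ that join different Whitney boxes. If $\tau(c)=\emptyset$, then $\chi$ fixes $c\otimes\sigma$. Otherwise $\chi(c\otimes\sigma)$ lies in the acyclic complex $C_*(c)\otimes\widetilde C_*(\sigma\cup\tau(c))$. By induction on degree there is a chain homotopy $G$ with $1-\chi=\partial G+G\partial$, such that $G(c\otimes\sigma)$ is zero in the first case and is a chain of bounded norm in this complex in the second. So $\beta=\partial G\beta+\sum_B\chi_B\beta$, and it remains to estimate the cost of $G\beta$ and to fill each $\chi_B\beta$.

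\smallskip\noindent{\em Step 4: Counting.}
Put $M=V+\sum_j(j+1)n_j2^{j(k+1)}$. Since the $n_j$ are integers, \eqref{eq:ni} gives $M\lesssim V^{1+1/k+O(\epsilon)}$. Thus $M\lesssim V^\alpha$ if $\epsilon$ is small.

Suppose that $1+|h|\approx t=2^i$ on a cube $c$, and let $r=|\tau(c)|$. Then $r$ hyperplanes of $c$ lie in $\HH_{i'}$ for some $i'\ge i-O(1)$, and $G(c\otimes\emptyset)$ has cost $\lesssim t^{r-1}$. By \eqref{eq:count}, a standard simplex of scale $s$ contributes $\lesssim\sum_is^{k+1}2^{-i}$ in all. So $G\beta$ has cost $\lesssim M$. The cycles $\chi_B\beta$ for Whitney boxes of level $0$ lie in copies of the finite complex $\widetilde C_*(L)$, at bounded height. They can be filled at total cost $\lesssim V+|y|\lesssim M$.

Now let $B$ range over the Whitney boxes of level $i\ge1$. Put $t=2^i$ and $N_B=|\chi_B\beta|_t$. Only the $y_j$ with $j\ge i-O(1)$ meet these boxes. A cube that meets $B$ and has exactly $r$ hyperplanes in $\HH_i$ contributes $t^{-(k+1-r)}$ to $N_B$. Those $r$ hyperplanes are adjacent to $B$, and the others cross it. By Step 2, a standard simplex of scale $s$ therefore contributes $\lesssim1$ to each $N_B$, and $\lesssim(s/t)^{k+1}$ to $\sum_BN_B$. Minkowski's inequality gives, for $\kappa\ge1$,
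\begin{equation}\label{eq:mink}
\Big(\sum_BN_B^\kappa\Big)^{1/\kappa}\lesssim\sum_{j\ge i-O(1)}n_j2^{(j-i)(k+1)/\kappa}.
\end{equation}
For $\kappa=\kappa_\pm$ we have $(k+1)/\kappa<k$, so by \eqref{eq:ni} the right side is $\lesssim Vt^{-k}2^{\epsilon|i-i_0|}$.

By Lemma~\ref{lem:lift} and \eqref{eq:upper}, the cycles $\chi_B\beta$ of level $i$ can be filled at total cost
$$\lesssim t^{k+1}\sum_BN_B+t^{k+1+d-b\kappa}\sum_BN_B^\kappa.$$
By \eqref{eq:mink} with $\kappa=1$, the first terms sum over $i$ to $\lesssim M$. Since $k+1+d=\alpha(k+b)$, the second term is
$$\lesssim V^\alpha\,2^{(i-i_0)(k+b)(\alpha-\kappa)+\epsilon\kappa|i-i_0|}.$$
Use $\kappa_+$ for $i\ge i_0$ and $\kappa_-$ for $i<i_0$. For small $\epsilon$ we get two convergent geometric series, with sum $\lesssim V^\alpha$.
\end{proof}

\section{Groups from layered trees}\label{sec:trees}

We now describe a class of filling problems on products of trees, and show that each of them is realized by a Bestvina-Brady group.

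\subsection{Layered trees}
A {\em layered tree} is a finite tree $T$ with $n+1$ successively finer partitions of its edges into subtrees. These subtrees are the {\em blocks} of levels $0,\dots,n$, and the only block of level $0$ is $T$.

Given layered trees $T_1,\dots,T_m$, let $E=C_1(T_1)\otimes\dots\otimes C_1(T_m)$. After orienting the edges, we regard $f\in E$ as a function on $m$-tuples of edges. For $p\in\{0,\dots,n\}^m$, a block of level $p$ is a product of blocks of levels $p_1,\dots,p_m$. Define
$$\|f\|_p=\sum_{B\text{ of level }p}\big|\partial^{\otimes m}(f|_B)\big|.$$
We order levels coordinatewise, and write $\one$ for a vector of ones.

We will often {\em slice} $f$ in one factor, say $T_m$, at a level $a$. In each block of level $a$, join a base vertex to every other vertex $u$ by a path $\gamma_u$. These paths form a basis of $C_1(T_m)$, and the slices $f_u$ are defined by $f=\sum_uf_u\otimes\gamma_u$.

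\begin{lemma}[Basic estimates]\label{lem:basic}
Let the trees have diameter $\lesssim t$.
\begin{enumerate}
\item The norm $\|f\|_p$ is nondecreasing in $p$. It does not increase when one factor is restricted to a subtree.
\item Raising $p_i$ to $a$ multiplies $\|f\|_p$ by $\lesssim t$. It multiplies $\|f\|_p$ by at most $N$ if the support of $f$ projects into $N$ blocks of level $a$ in $T_i$.
\item We have $\sum_B\max_B|f|\le\|f\|_p$, summed over the blocks of level $p$. In particular, the support of $f$ meets at most $\|f\|_p$ of them.
\item The slices at level $a$ satisfy $\sum_u\|f_u\|_p\le\|f\|_{(p,a)}\le2\sum_u\|f_u\|_p$ and $\|f_u\|_p\le\|f\|_{(p,0)}$.
\item Suppose each tree is an oriented path whose blocks of any one level have equal length, and let $f\equiv1$. If $\#_p$ is the number of blocks of level $p$, then $\|f\|_p=2^m\#_p$. If $f=\sum_qf_q$, then $\sum_q\|f_q\|_q\ge\min_q\#_q$.
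\end{enumerate}
\end{lemma}

\begin{proof}
For (1), (2) and (4) we can work in one factor, since the other factors only contribute an $\ell^1$ sum. If $S$ is a subtree, then $\partial(\xi|_S)$ is the image of $\partial\xi$ under the retraction to $S$. This and the triangle inequality give (1) and the second part of (2). The first part of (2) follows from $\|\xi\|_a\le2|\xi|\lesssim t|\partial\xi|$. Restricting to one tuple of edges in each block gives (3). The coefficient of $\gamma_u$ in $\xi$ is the coefficient of $u$ in $\partial(\xi|_B)$, where $B$ is its block, and this gives (4). In (5), the average value of $f_q$ is at most $\|f_q\|_q/\#_q$ by (3), and these averages sum to $1$.
\end{proof}

\begin{definition}[Leveled complexes]\label{def:profile}
A {\em leveled complex} with $m$ coordinates is a finite, simply connected, regular cell complex $P$ of dimension $2$, in which each cell $e$ has a level $p(e)\in\{0,\dots,n\}^m$ that is at least the level of each of its faces. A chain $z=\sum e\otimes z_e$ in $C_*(P)\otimes E$ has norm $\|z\|=\sum\|z_e\|_{p(e)}$.

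Let $b\ge0$, $1\le\kappa_-<\kappa_+$ and $d\ge\kappa_+b$. We say that $P$ has {\em profile} $(b,d,\kappa_-,\kappa_+)$ if the following hold.
\begin{itemize}
\item[(a)] For all layered trees of diameter $\le t$, every $1$-cycle $z$ has a filling of norm $\lesssim t^d(\|z\|/t^b)^\kappa$, for $\kappa=\kappa_\pm$.
\item[(b)] For every large $t$, there are layered paths of length $\lesssim t$ and a $1$-cycle of norm $\lesssim t^b$ all of whose fillings have norm $\gtrsim t^d$.
\end{itemize}
\end{definition}

\begin{theorem}[Realization]\label{thm:realize}
Let $P$ have $m$ coordinates and profile $(b,d,\kappa_-,\kappa_+)$. Suppose that $k\ge m+1$, and that $\alpha=\frac{k+1+d}{k+b}$ satisfies $\alpha>1+\frac1k$ and $\kappa_-<\alpha<\kappa_+$. Then there is a Bestvina-Brady group $H$ of type $F_{k+1}$ with $\delta^k_H(V)\asymp V^\alpha$.
\end{theorem}

Adding a coordinate in which every cell has level $0$ does not change the profile. Indeed, slicing at level $0$ splits the new problem into an $\ell^1$ sum of copies of the old one, and $x^\kappa$ is superadditive. So for the rest of this section we assume $k=m+1$.

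\subsection{The flag complex}
We first subdivide $P$ to a simplicial complex $W$. Divide each edge into three. If a $2$-cell now has boundary cycle $x_1,\dots,x_l$, where $l\ge6$, add an inner cycle $y_1,\dots,y_l$. Join $y_j$ to $x_j$ and $x_{j+1}$, and cone off the inner cycle. Each vertex of $W$ gets the level of the open cell of $P$ containing it. The level of a simplex is the largest level of its vertices, which is again the level of its open cell.

For $1\le i\le m$, let $\Lambda_i$ consist of an isolated vertex $u_i$ and a simplex with vertices $v_i,v_{i,1},\dots,v_{i,n}$. We call the $v_{i,a}$ {\em marks}. Start with $W$ and the join $\Lambda_1*\dots*\Lambda_m$. Connect each vertex of $W$ of level $p$ to every $u_i$, to every $v_i$, and to the marks $v_{i,a}$ with $a>p_i$. Let $L$ be the resulting flag complex.

\begin{lemma}[No squares along $W$]\label{lem:square}
The complex $W$ is flag, and no induced $4$-cycle of $L$ contains an edge of $W$.
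\end{lemma}

\begin{proof}
Adjacent vertices of $W$ have comparable levels. For a vertex $w$ in an open cell of $P$, the neighbors of $w$ on the boundary of that cell span a simplex (possibly empty). Its other neighbors have level at least $p(w)$. It follows that:
\begin{itemize}
\item[$(*)$] of any two nonadjacent neighbors of $w$ in $W$, one has level at least $p(w)$.
\end{itemize}
It also follows that a $3$-cycle or an induced $4$-cycle of $W$ with a vertex inside a $2$-cell lies in the closure of that cell. There, by inspection, every clique spans a simplex and the common neighbors of two nonadjacent vertices span a simplex. The subdivided $1$-skeleton of $P$ has girth at least $6$. So $W$ is flag and has no induced $4$-cycle.

Suppose an induced $4$-cycle of $L$ has exactly one vertex $y$ outside $W$, and let $w$ be the opposite vertex. By $(*)$, $y$ is adjacent to a vertex of level at least $p(w)$, hence to $w$. This is impossible. Finally, suppose the cycle has exactly two vertices in $W$ and they are adjacent. Then the one of lower level is adjacent to both remaining vertices, which is also impossible.
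\end{proof}

Since $\st(v_{i,a})\subset\st(v_i)$, replacing each mark $v_{i,a}$ by $v_i$ is a simplicial retraction of $L$ that is contiguous to the identity. Its image is $W*\{u_1,v_1\}*\dots*\{u_m,v_m\}$. This is the $m$-fold suspension of $W$, so $L$ is $k$-connected.

In the same way, $[g,v_{i,a}]\mapsto[g,v_i]$ retracts $K(Y)$ onto the full subcomplex $K'(Y)$ spanned by the vertices whose types are not marks. By contiguity, the homotopy to the identity has bounded norm. So we may work in $K'(Y)$. Note that {\em every $(k-1)$-simplex of $K'(Y)$ has a vertex of type in $W$}, because it has $m+1$ vertices.

\subsection{Cutting cycles}
The next two lemmas show that the generators in $W$ create no new hard cycles.

\begin{lemma}[Common neighbors]\label{lem:common}
Let $J\ne J'$ be vertices of $K(X)$ of the same type $w\in W$. If $U$ is a common neighbor of $J$ and $J'$ with type in $W$, then $U$ is adjacent to every other common neighbor.
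\end{lemma}

\begin{proof}
Let $U$ have type $v$, and let $U'$ be another common neighbor. The cosets $J$ and $J'$ are disjoint. The first edge of a shortest path between them is dual to a separating hyperplane, with a label $y\notin\st(w)$. Both $U$ and $U'$ cross this hyperplane, so their types lie in $\st(w)\cap\st(y)$. By Lemma~\ref{lem:square}, $\st(w)\cap\st(y)\subset\st(v)$.

It remains to see that the cosets $U$ and $U'$ meet. If not, they are separated by a hyperplane with a label $y'\notin\st(v)$. Both $J$ and $J'$ cross this second hyperplane, so it crosses the first. Then $y'\in\st(w)\cap\st(y)$, a contradiction.
\end{proof}

\begin{lemma}[Splitting]\label{lem:split}
Cut a finite convex $Y$ into pieces $Y'$ along all hyperplanes with labels in $W$. Every $k$-cycle $z$ in $K'(Y)$ is a sum of cycles $z_{Y'}$ in the complexes $K'(Y')$, with $\sum|z_{Y'}|\lesssim|z|$.
\end{lemma}

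\begin{proof}
It suffices to cut along the hyperplanes with one label $w\in W$, and then repeat. Let $T$ be the dual tree, with a root at the top, and let $Y_x$ be the piece corresponding to a vertex $x$ of $T$. For a simplex $s$ of $K'(Y)$, the $x$ with $s\subset K'(Y_x)$ span a nonempty subtree $T(s)$. We call its highest vertex the {\em top} of $s$. Fix a total order on the vertices of $K'(Y)$ in which those with tops closer to the root come first.

If $x$ is not the root, the edge above $x$ is a hyperplane, and it determines a vertex $J_x$ of type $w$. Let $S_x$ be the closed star of $J_x$ in $K'(Y)$. By the Helly property, $s\subset S_x$ exactly when $T(s)$ contains the edge above $x$.

We define a contraction $\eta_x$ of $\widetilde C_*(S_x)$, writing $U*f$ for the cone on $f$ with apex $U$. Let $x'$ be the first vertex above $x$ with $J_{x'}\neq J_x$. Suppose that $x'$ exists and that $S_x\cap S_{x'}$ has a vertex with type in $W$, and let $U_x$ be the first such vertex. By Lemma~\ref{lem:common}, $S_x\cap S_{x'}$ is a cone with apex $U_x$. Set
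$$\eta_xf=\begin{cases}U_x*f&\text{if }f\subset S_x\cap S_{x'},\\ J_x*(f-\eta_x\partial f)&\text{for the other simplices $f$ of }S_x.\end{cases}$$
In the remaining cases, set $\eta_xf=J_x*f$. Extend $\eta_x$ by zero outside $S_x$, and let $\eta_x=0$ at the root. These maps have bounded norm.

Let $z^{x}$ be the part of $z$ with top $x$, and let $z^{\le x}$ be the part with top at or below $x$. Since $z$ is a cycle, $\partial z^{\le x}$ is a cycle in $S_x$ (and is zero at the root). So
$$z_x=z^x-\eta_x\partial z^{\le x}+\sum_{y\text{ a child of }x}\eta_y\partial z^{\le y}$$
is a cycle in $K'(Y_x)$, and $\sum_xz_x=z$.

To bound the norms, consider one simplex $s$ of $z$, and let $x_0,x_1,\dots$ be the path from its top to the root. It contributes $s-\eta_{x_0}\partial s$ to $z_{x_0}$, and $(\eta_{x_{j-1}}-\eta_{x_j})\partial s$ to $z_{x_j}$ for $j\ge1$. So it is enough to show that, for each $(k-1)$-face $f$ of $s$, the sequence $\eta_{x_j}f$ changes a bounded number of times.

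We have $f\subset S_{x_j}$ for an initial range of $j$, and $\eta_{x_j}f=0$ afterwards. Divide this range into runs on which $J_{x_j}$ is constant. The map $\eta_{x_j}$ is constant on each run. Let $x$ belong to a run other than the last. Then $f\subset S_x\cap S_{x'}$, and $f$ has a vertex with type in $W$, so $\eta_xf=U_x*f$. By the choice of order, the top of $U_x$ is at least as high as that of $f$. So $U_x$ lies in $S_{x_j}$ for all later $j$ in the range.

Hence the apexes $U_x$ can only move earlier in the order as we go up, and all of them lie in $S_x\cap S_{x'}$ for $x$ in the next-to-last run. By Lemma~\ref{lem:common} they span a simplex with type in $W$. So there are at most three of them, and $\eta_{x_j}f$ changes at most four times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
Consider first a convex $Y$ with no edge labeled in $W$. After translation, $Y=Y_1\times\dots\times Y_m$, where $Y_i$ is convex in the complex of $A_{\Lambda_i}=\langle u_i\rangle*\Z^{n+1}$. The edges of the Bass-Serre tree of this free product are the group elements. Those in $Y_i$ form a subtree $T_i$, of diameter $\lesssim 1+\operatorname{diam}Y$. We layer $T_i$ by taking as blocks of level $a$ its intersections with the cosets of $\langle u_i,v_i,v_{i,a+1},\dots,v_{i,n}\rangle$.

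Fix a simplex $\sigma$ of $W$, of level $p$; we allow $\sigma=\emptyset$, with $p=0$. Consider the simplices of $K'(Y)$ whose type meets $W$ in $\sigma$. In the $i$-th factor, such a simplex has either no vertex, or a vertex of type $u_i$ or $v_i$. In the first case its coset specifies a block of level $p_i$ in $T_i$, and in the second it specifies a vertex of such a block. So these simplices span the summand
$$\sigma\otimes\bigotimes_{i=1}^m\ \bigoplus_{B\text{ of level }p_i}\big[\,C_0(B)\to\Z\,\big]$$
of $\widetilde C_*(K'(Y))$, where each arrow is the augmentation.

Let $F$ be the subcomplex obtained by replacing each bracket with the kernel $\partial C_1(B)$. Then $F$ is isometric to $\widetilde C_*(W)\otimes E$ with the norms $\|\cdot\|_{p(\sigma)}$, with degrees shifted by $m$. In particular, its $k$-chains are $1$-chains on $W$. Choosing a vertex in each block splits each bracket, with bounded projections, as the sum of the kernel and a copy of $[\Z\xrightarrow{1}\Z]$. By Lemma~\ref{lem:perturb}, the quotient $\widetilde C_*(K'(Y))/F$ has a bounded contraction.

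Consequently, every cycle $z$ differs from a cycle in $F$ by the boundary of a chain of norm $\lesssim|z|$. Also, any filling of a cycle in $F$ can be replaced by one in $F$ of comparable norm. By the acyclic carrier lemma, subdivision $C_*(P)\to C_*(W)$ has a left inverse that is a homotopy inverse, with maps and homotopies that never raise levels. So both statements hold with $C_*(P)\otimes E$ in place of $F$.

Now let $Y$ be any convex subcomplex of diameter at most $t$. Lemma~\ref{lem:split}, the previous paragraph and Definition~\ref{def:profile}(a) give \eqref{eq:upper} for $\kappa=\kappa_\pm$. Here the linear error terms are absorbed because $d\ge\kappa b$, and the pieces can be summed because $\kappa\ge1$.

For the lower bound, take the layered paths from Definition~\ref{def:profile}(b). Read a word along the $i$-th path as follows. Write $u_i$ for each edge. At an interior vertex, write $v_{i,a}$ if $a$ is the first level at which it separates two blocks, and $v_i$ if there is no such level. Consecutive letters do not commute, so the word spells a convex geodesic $Y_i$. The corresponding tree $T_i$ is the given path with each edge divided in two. This subdivision preserves all the norms, and collapsing one half of each edge increases none of them. So for $Y=\prod Y_i$ we get a $k$-cycle with $|z|\lesssim t^b$ and $\Fill_Y(z)\gtrsim t^d$. Theorem~\ref{thm:compare} finishes the proof.
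\end{proof}

\section{Rational exponents in Bestvina-Brady groups}\label{sec:rational}

\begin{theorem}[Every rational exponent]\label{thm:main}
Let $\alpha$ be a rational number with $1+42/k\le\alpha\le2-42/k$. Then there is a Bestvina-Brady group $H$ of type $F_{k+1}$ such that
$$\delta^k_H(V)\asymp V^\alpha.$$
\end{theorem}

By Theorem~\ref{thm:realize}, we need leveled complexes with prescribed profiles. For finite sets $\BB$ and $\QQ$ of levels, put
$$\|f\|_\BB=\max_{p\in\BB}\|f\|_p,\qquad\|f\|^\QQ=\min\Big\{\sum_{q\in\QQ}\|f_q\|_q\ :\ f=\sum_{q\in\QQ}f_q\Big\}.$$
Our cycles will have to pay for all of the levels in $\BB$, while their fillings may choose among the levels in $\QQ$. We build $\BB$ and $\QQ$ in three stages, and then turn them into a leveled complex. The first stage produces a fractional power, with a loss for irregular functions. The second removes the loss and adds a competing linear bound. The third shifts $b$ by an integer.

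Fix integers $c,n\ge1$ and $0\le r\le n$. A {\em bundle} is a collection of $c$ trees that are always assigned the same level. All trees have diameter at most $t$. The first stage uses three bundles, with
$$\BB_1=\{(a,n-a,0):0\le a\le n\}\cup\{(0,0,1)\}$$
and $\QQ_1=\{q_0,\dots,q_{n-1}\}$, where
$$q_a=\begin{cases}(a,\,r-a,\,1)&\text{if }a<r,\\(a,\,n+r-a,\,0)&\text{if }a\ge r.\end{cases}$$

\begin{lemma}[A fractional power]\label{lem:one}
For all $f$, we have $\|f\|^{\QQ_1}\lesssim\|f\|_0^{3c}\,\|f\|_{\BB_1}^{1+r/n}$.
\end{lemma}

\begin{proof}
First let $f$ be a tensor product of embedded paths, one in each tree. Count the blocks of level $a$ that contain an edge of each path, and multiply these counts over each bundle. This gives numbers $x_a,y_a,z_a$, equal to $1$ when $a=0$, with $\|f\|_{(a,a',a'')}=2^{3c}x_ay_{a'}z_{a''}$. Let $M=2^{-3c}\|f\|_{\BB_1}$, so that $x_ay_{n-a}\le M$ and $z_1\le M$. Then
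$$x_ay_{r-a}z_1\le M^2\frac{x_a}{x_{n+a-r}}\quad(a<r),\qquad x_ay_{n+r-a}\le M\frac{x_a}{x_{a-r}}\quad(a\ge r).$$
Multiply these $n$ inequalities. The numerators and denominators cancel, since $a\mapsto a-r$ permutes the residues modulo $n$. So some $q_a$ has $\|f\|_{q_a}\lesssim M^{1+r/n}$.

In general, $\partial^{\otimes3c}f$ is supported on at most $I=\|f\|_0$ tuples of vertices. In each tree, the convex hull of their projections is a union of at most $2I$ edge-disjoint paths, whose interiors contain no projected point and no branch point of the hull. Thus $f=\sum_R\theta_RR$, where $\theta_R\in\Z$ and $R$ ranges over the at most $(2I)^{3c}$ tensor products of these paths. By Lemma~\ref{lem:basic}(3), $|\theta_R|\,\|R\|_p\lesssim\|f\|_p$ for all $p$. As $\theta_R$ is an integer, the first case gives $\|\theta_RR\|^{\QQ_1}\lesssim\|f\|_{\BB_1}^{1+r/n}$. Now sum over $R$.
\end{proof}

For the second stage, add $\mu\ge3c$ further bundles and $j\ge1$ single trees. With $\mathbf e_i$ denoting a standard basis vector, let
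\begin{align*}
\BB_2&=\{(p,0,0):p\in\BB_1\}\cup\{(0,\mathbf e_i,0):1\le i\le\mu\},\\
\QQ_2&=\{(q,\one,0):q\in\QQ_1\}\cup\{(0,\mathbf e_1,\one)\}.
\end{align*}
Put $\rho=\mu+1+r/n$ and $b_0=j/(\rho-1)$, so that $\rho b_0=b_0+j$.

\begin{lemma}[Two competing bounds]\label{lem:two}
If $N=\|f\|_{\BB_2}$ and $1\le\kappa\le\rho$, then
$$\|f\|^{\QQ_2}\lesssim\min(N^\rho,\,t^jN)\le t^{b_0+j}\big(N/t^{b_0}\big)^\kappa.$$
\end{lemma}

\begin{proof}
The last element of $\QQ_2$ gives the bound $t^jN$, by Lemma~\ref{lem:basic}(2). To prove the bound $N^\rho$ we use the other elements of $\QQ_2$, so after slicing at level $0$ we may discard the $j$ single trees.

Slice at level $1$ in all of the $\mu$ new bundles. The slices $f_u$ are indexed by tuples $u=(u_1,\dots,u_\mu)$, one entry for each bundle. Let $G_i(u_i)$ be the $\|\cdot\|_0$-norm of the slice taken in the $i$-th new bundle alone. By Lemma~\ref{lem:basic}(4),
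$$\|f_u\|_{\BB_1}\le N,\qquad\|f_u\|_0\le G_i(u_i),\qquad\sum_{u_i}G_i(u_i)\le N.$$
Since $\|f_u\|_0$ is an integer and $\mu\ge3c$, Lemma~\ref{lem:one} gives
$$\|f\|^{\QQ_2}\lesssim\sum_u\|f_u\|^{\QQ_1}\lesssim N^{1+r/n}\sum_u\prod_{i=1}^\mu G_i(u_i)\le N^\rho.$$
Finally, the expression $t^{b_0+j}(N/t^{b_0})^\kappa$ equals $t^jN$ at $\kappa=1$ and $N^\rho$ at $\kappa=\rho$, and is monotone in between.
\end{proof}

For the third stage, add $\ell+1$ single trees, where $\ell\ge0$. Let
$$\BB_3=\BB_2\times\{\one-\mathbf e_i:1\le i\le\ell+1\},\qquad\QQ_3=\QQ_2\times\{\one\}.$$
Put $b=b_0+\ell$. Let $\kappa_+=1+1/\ell$ if $\ell\ge1$, and $\kappa_+=2$ if $\ell=0$.

\begin{lemma}[Shifting]\label{lem:three}
If $N=\|f\|_{\BB_3}$ and $\kappa\in\{1,\kappa_+\}$, then
$$\|f\|^{\QQ_3}\lesssim t^{b+j+1}\big(N/t^b\big)^\kappa.$$
\end{lemma}

\begin{proof}
Slice at level $1$ in the new trees, and let $N(u)=\|f_u\|_{\BB_2}$. By Lemma~\ref{lem:two}, it suffices to show that $\sum_uN(u)^\kappa\lesssim t^{\ell+1-\kappa\ell}N^\kappa$. For $\kappa=1$ this follows from parts (2) and (4) of Lemma~\ref{lem:basic}. If $\ell=0$, then also $N(u)\le N$, which gives the case $\kappa=2$.

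If $\ell\ge1$, then for each $i$, part (4) bounds $N(u)$ by a function $G_i$ of the $\ell$ entries of $u$ other than $u_i$, with $\sum G_i\lesssim N$. The Loomis-Whitney inequality \cite{LW}, in its form for nonnegative functions, says that $\sum_u\prod_iG_i^{1/\ell}\le\prod_i(\sum G_i)^{1/\ell}$. Hence $\sum_uN(u)^{1+1/\ell}\lesssim N^{1+1/\ell}$.
\end{proof}

\begin{proposition}[A family of profiles]\label{prop:family}
Suppose that $b_0\le c$ and that $j'\ge(3+\mu)c$ is an integer. Then there is a leveled complex with
$$m=(3+\mu)c+j+\ell+1+j'$$
coordinates and profile $(b,d,1,\kappa_+)$, where $d=b+j+j'+1$.
\end{proposition}

\begin{proof}
Add $j'$ more single trees. Take two vertices of level $0$, and connect them by
\begin{itemize}
\item a path $e_\BB$ with one edge of level $(p,0)$ for each $p\in\BB_3$, and with interior vertices of level $0$;
\item an edge $e_q$ of level $(q,0)$ for each $q\in\QQ_3$;
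\item an edge $e_0$ of level $0$.
\end{itemize}
Let $\bar p$ be the coordinatewise maximum of $\BB_3$. For each $q$, attach a $2$-cell $C_q$ of level $(\max(\bar p,q),0)$ with boundary $e_\BB-e_q$. Also attach a $2$-cell $D_q$ of level $(q,\one)$ with boundary $e_q-e_0$. The result is a leveled complex. Note that $(\kappa_+-1)b\le b_0+1\le j+1$, so $d-j'\ge\kappa_+b$.

Every $1$-cycle has the form
$$z=(e_\BB-e_0)\otimes f+\sum_q(e_q-e_0)\otimes g_q.$$
Let $N=\|z\|$. Slice $f$ at level $0$ in the last $j'$ trees and apply Lemma~\ref{lem:three}. This gives $f=\sum f_q$ with $\sum\|f_q\|_{(q,0)}\lesssim t^{d-j'}(N/t^b)^\kappa$. The chain
$$\sum_qC_q\otimes f_q+\sum_qD_q\otimes(f_q+g_q)$$
fills $z$. The level of $C_q$ exceeds $(q,0)$ only in the $(3+\mu)c$ bundled trees, and that of $D_q$ only in the last $j'$ trees. So this filling has norm
$$\lesssim t^{j'}\Big(\sum_q\|f_q\|_{(q,0)}+N\Big)\lesssim t^d\big(N/t^b\big)^\kappa.$$

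For sharpness, let $s=\lfloor t^{b_0/(nc)}\rfloor$, so that $s^n\le t$ and $s^{nc}\approx t^{b_0}$. In the first two bundles, use paths of length $s^n$ with $s^a$ equal blocks at level $a$. In the other bundles use paths of length $s^n$, and for the single trees use paths of length $t$. In these last two cases, make every edge a block of level $1$.

Then $\#_{(p,0)}\approx t^b$ for $p\in\BB_3$, and $\#_{(q,\one)}\approx t^{\rho b_0+\ell+1+j'}=t^d$ for $q\in\QQ_3$. Let $f\equiv1$ and $z=(e_\BB-e_0)\otimes f$, so $\|z\|\approx t^b$. In any filling of $z$, the coefficients of the cells $D_q$ sum to $f$, as one sees by looking at $e_0$. By Lemma~\ref{lem:basic}(5), the filling has norm $\gtrsim t^d$.
\end{proof}

The exponent that Theorem~\ref{thm:realize} assigns to this profile is
\begin{equation}\label{eq:alpha}
\frac{k+1+d}{k+b}=1+\frac{j+j'+2}{k+\ell+b_0}.
\end{equation}
It remains to choose the parameters.

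\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta=\alpha-1$, so $42/k\le\theta\le1-42/k$ and in particular $k\ge84$. Put
$$J=\lceil\theta(k+1)\rceil,\qquad b=J/\theta-k,\qquad\ell=\lfloor b\rfloor-1,\qquad b_0=b-\ell.$$
Then $1\le b<1+1/\theta$. So $0\le\ell<1/\theta$, and $b_0$ is a rational number in $[1,2)$.

Take $c=2$ and $j=12$. Write $12/b_0=\mu+r/n$ with $6\le\mu\le11$ and $0\le r\le n$. Then $b_0=j/(\rho-1)\le c$. Take $j'=J-14$. Since $J\ge42$, we have $j'\ge28\ge(3+\mu)c$, so Proposition~\ref{prop:family} applies. The exponent \eqref{eq:alpha} is $1+J/(k+b)=\alpha$. It exceeds $1+1/k$, and it is less than $\kappa_+$ because $\theta<1$ and $\ell\theta<1$.

Finally,
$$m+1\le J+\ell+28\le\theta k+\frac1\theta+30.$$
The right side is convex in $\theta$. It is at most $k$ at both $\theta=42/k$ and $\theta=1-42/k$, since $k\ge84$. So $k\ge m+1$, and Theorem~\ref{thm:realize} gives the required group.
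\end{proof}

\section{A refined result in low dimensions}\label{sec:low}

Theorem~\ref{thm:main} says nothing for $k<84$, but both density and infinitude begin much earlier.

\begin{theorem}[Exponents in low dimensions]
There is a Bestvina-Brady group $H$ of type $F_{k+1}$ with $\delta^k_H(V)\asymp V^\alpha$ in each of the following cases:
\begin{enumerate}
\item $k\ge15$ and $\alpha=1+\frac{9}{k+b}$, for any rational $b\in[\frac14,\frac13]$;
\item $k\ge4$ and $\alpha=1+\frac{2+1/n}{k+1}$, for any integer $n>k/2$.
\end{enumerate}
\end{theorem}

For (1), apply Proposition~\ref{prop:family} and Theorem~\ref{thm:realize} with $c=j=1$, $\mu=3$, $\ell=0$, $j'=6$ and $r/n=1/b-3$. This uses $m=14$ coordinates. Part (2) follows from Theorem~\ref{thm:realize} and the next lemma, since $n>k/2$ is equivalent to $1+1/n<\alpha$.

\begin{lemma}[Three coordinates suffice]
For each $n\ge1$, there is a leveled complex with three coordinates and profile $(1,\,2+\frac1n,\,1+\frac1n,\,2+\frac1n)$.
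\end{lemma}

\begin{proof}
Connect two vertices by a path $e_\BB$ whose edges have the levels $(a,n-a,0)$ for $0\le a\le n$, by edges $e_a$ of level $q_a=(a,n+1-a,0)$ for $1\le a\le n$, and by an edge $e_*$ of level $(0,0,1)$. All vertices have level $0$. Attach $2$-cells as follows:
\begin{align*}
\partial C_a&=e_\BB-e_a,&p(C_a)&=(n,n,0),\\
\partial D_a&=e_a-e_*,&p(D_a)&=(a,n+1-a,1),\\
\partial F_a&=e_a-e_{a+1},&p(F_a)&=(a+1,n+1-a,0)\qquad(a<n).
\end{align*}
A $1$-cycle has the form $z=e_\BB\otimes f+\sum e_a\otimes g_a+e_*\otimes g_*$, with $f+\sum g_a+g_*=0$. Put $N=\|z\|$ and $M=\min(N,t)$. We will fill $z$ with norm $\lesssim MN^{1+1/n}$, which gives Definition~\ref{def:profile}(a). We remove the three kinds of terms in turn, using Lemma~\ref{lem:basic} throughout.

The support of $f$ projects onto a set that meets at most $N$ blocks of level $n$ in $T_1$. Let the {\em weight} of a block of $T_1$ be the number of these that it contains. Call a block of level $a\ge1$ {\em heavy} if its weight is positive and is at least $N^{-1/n}$ times that of its parent. Weights drop by a factor of at most $N$ over $n$ levels, so each block of level $n$ and positive weight lies in a heavy block. Select the heavy block of least level containing it. The selected blocks are disjoint, and each block has at most $N^{1/n}$ heavy children.

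Let $f_a$ be the restriction of $f$ to the selected blocks of level $a$. Then $f=\sum f_a$, and
$$\|f_a\|_{q_a}\le N^{1/n}\|f\|_{(a-1,n+1-a,0)}\le N^{1+1/n},\qquad\|f_a\|_{(n,n,0)}\le\|f\|_{(n,n,0)}\lesssim MN.$$
Subtract the boundary of $\sum C_a\otimes f_a$ from $z$. This removes $e_\BB$ and replaces $g_a$ by $g_a'=g_a+f_a$. We have $\|g'_a\|_{q_a}\lesssim N^{1+1/n}$, and the support of $g_a'$ projects into at most $2N$ blocks of level $a$ in $T_1$.

Next, the support of $g_*$ projects into a union $R$ of at most $N$ blocks of level $1$ in $T_3$. Choose a base vertex in each component of $R$. For $x\in R$, let $\gamma_x$ be the path to $x$ from the base vertex of its component. Define $\Pi\xi=\sum_{x\in R}(\partial\xi)(x)\gamma_x$ for $\xi\in C_1(T_3)$. This map fixes chains supported in $R$, and it satisfies $\|\Pi\xi\|_0\le2\|\xi\|_0$ and $\|\Pi\xi\|_1\lesssim M\|\xi\|_0$.

Let $\Pi$ act on the third factor. Then $\sum D_a\otimes\Pi g'_a$ has norm $\lesssim MN^{1+1/n}$. Since $\sum\Pi g'_a=-g_*$, subtracting its boundary leaves the cycle $\sum e_a\otimes g''_a$, where $g''_a=(1-\Pi)g'_a$. The bounds on the norm and support of $g'_a$ hold for $g''_a$ as well.

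This last cycle is the boundary of $\sum F_a\otimes s_a$, where
$$s_a=g''_1+\dots+g''_a=-(g''_{a+1}+\dots+g''_n).$$
The first expression shows that $\|s_a\|_{(0,n+1-a,0)}\lesssim N^{1+1/n}$. The second shows that the support of $s_a$ projects into $\lesssim N$ blocks of level $a+1$ in $T_1$. So $\|s_a\|_{p(F_a)}\lesssim MN^{1+1/n}$, as needed.

For sharpness, let $s=\lfloor t^{1/n}\rfloor$. Let $T_1$ and $T_2$ be paths of length $s^n$ with $s^a$ equal blocks at level $a$. Let $T_3$ be a path of length $t$ in which each edge is a block of level $1$. With $f\equiv1$, the cycle $(e_\BB-e_*)\otimes f$ has norm $\approx t$. In any filling, the coefficients of the $D_a$ sum to $f$. Since $\#_{p(D_a)}\approx t^{2+1/n}$ for every $a$, Lemma~\ref{lem:basic}(5) shows that the filling has norm $\gtrsim t^{2+1/n}$.
\end{proof}

\end{document}
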